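# Plug&Play subcarrier wave quantum key distribution with a carrier-null test

Claude

*Autonomous unpublished manuscript*

## Abstract

Deep modulation allows a subcarrier wave receiver to detect both logical states of a basis, but its key rate has been derived only for the beam-splitter attack. We show that under general attacks the protocol yields no key once the channel loss reaches 4.7 dB, with or without decoy states. We then remove this limit with one additional setting per party. Alice occasionally modulates at twice the depth with a uniformly random microwave phase, and Bob occasionally switches his modulator off. We prove a closed-form asymptotic key rate against coherent attacks. Without noise it equals the ideal decoy-state BB84 rate at every loss. At high loss this is at least twice the rate that the unmodified protocol has against the beam-splitter attack alone.

## 1. Introduction

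Quantum key distribution (QKD) is meant to protect a key against every attack that quantum mechanics allows. Subcarrier wave (SCW) encoding [1] is a convenient way to implement it, since it needs phase modulators and a spectral filter but no interferometer. Bannik and Moiseev [2] brought it to the Plug&Play configuration and introduced deep modulation, in which the two states of a basis are orthogonal and leave the filter through different ports. They predicted a doubling of the key rate against the collective beam-splitter attack [3], and suggested that decoy states [4] would extend the protection. The later two-detector receiver of Melnik and Moiseev [5] was analyzed against the same attack.

The obstacle to a general proof is that SCW states are linearly independent. This exposes them to unambiguous discrimination [6,7] and to more general postselective attacks [8]. Existing SCW analyses bound collective attacks and add monitoring conditions against discrimination [9]. A recent postselective attack can give the eavesdropper the whole key when decoy states are absent, and decoy states are among the countermeasures proposed for it [10].

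Here we first show that decoy states cannot protect deep modulation, and that any finite set of sinusoidally modulated states has a finite loss limit. Next we add a test pulse whose carrier vanishes and whose microwave phase is random. We prove that it bounds the phase errors independently of loss. Finally we evaluate the key rate with dispersion, backscattering and an imperfect filter. We know of no earlier proof that sinusoidal SCW modulation attains the ideal decoy-state rate against coherent attacks.

Several ingredients have precedents. Lucamarini et al. made B92 loss tolerant by adding uninformative states [11]. Bloch et al. used a carrier-suppressed state in a four-state frequency-coded protocol [12]. In twin-field QKD, states with a random *optical* phase bound the phase errors through the Cauchy–Schwarz inequality or operator dominance [13]. We apply that idea to the *microwave* phase, with the sideband index in place of the photon number. The treatment of coherent attacks follows [14,15].

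## 2. Mathematical description

### 2.1 Basic model

Let $x=\Omega t$, where $\Omega$ is the modulation frequency. The single-photon space $\mathcal H$ has the orthonormal basis $\chi_m=e^{imx}$, $m\in\mathbb Z$, and $\chi_0$ is the carrier. A modulator with depth $\beta$ and microwave phase $\phi$ multiplies the field by

$$\psi_\phi=e^{i\beta\sin(x+\phi)}=\sum_m J_m(\beta)e^{im\phi}\chi_m. \tag{1}$$

Deep modulation means $J_0(2\beta)=0$, with $\beta=1.2024\ldots$ The overlap $\langle\psi_0|\psi_\phi\rangle=J_0(2\beta\sin(\phi/2))$ then vanishes at $\phi=\pi$. The carrier weight is $p=J_0^2(\beta)=0.4488\ldots$

The bit selects between $\phi$ and $\phi+\pi$. We allow $L=2$ bases, with phase set $\Lambda=\{0,\pi/2,\pi,3\pi/2\}$ as in [2], or $L=1$ basis, with $\Lambda=\{0,\pi\}$.

Bob multiplies the field by $\psi_{\phi_B}^*$ and filters it. A click of the carrier detector Dc is read as $\phi_B$, and a click of the sideband detector Dsb as $\phi_B+\pi$. Double clicks receive a random bit.

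We write $\Pi_0=|\chi_0\rangle\langle\chi_0|$ and define the sideband parity by $P\chi_m=(-1)^m\chi_m$, so that $P\psi_\phi=\psi_{\phi+\pi}$. The one-way fiber transmittance is $\eta_F$, and $\eta$ also includes Bob's loss and detector efficiency. The binary entropy is $H$.

### 2.2 Loss limit of deep modulation

**Proposition 1.** Let $a=J_0(\sqrt2\beta)=0.3977\ldots$ The four-phase deep modulation protocol has zero secret key rate whenever

$$\eta_F\le\eta_*=\frac{1-2a}{1-a}=0.3396\ldots \tag{2}$$

This holds for all pulse intensities and all decoy schemes, even if the losses inside both devices are trusted.

*Proof.* Group the sidebands by $m \bmod 4$:

$$\psi_{j\pi/2}=\sum_{k=0}^3\sqrt{w_k}\,i^{jk}u_k ,$$

with orthonormal $u_k$. The Fourier transform of the overlaps $(1,a,0,a)$ gives $4(w_0,w_1,w_2,w_3)=(1+2a,\,1,\,1-2a,\,1)$.

Define $\Sigma u_k=\sqrt{w_{k-1}/w_k}\,u_{k-1}$, with indices modulo 4. Then $\Sigma\psi_{j\pi/2}=i^j\psi_{j\pi/2}$ and $\|\Sigma\|^2=1/(1-2a)$. On the span of the $u_k$, the operator

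$$V=\sqrt{\eta_F/2}\,\big(\mathbb 1\otimes|0\rangle+\Sigma\otimes|1\rangle\big)$$

has $\|V\|^2=\eta_F(1+\|\Sigma\|^2)/2$, which is at most 1 under (2). Eve can therefore apply $V$ as the successful branch of a measurement. It acts as

$$V\psi_{j\pi/2}=\sqrt{\eta_F}\,\psi_{j\pi/2}\otimes\frac{|0\rangle+i^j|1\rangle}{\sqrt2}. \tag{3}$$

The photon survives unchanged with probability $\eta_F$, and Eve's probe states for $j$ and $j+2$ are orthogonal.

Eve measures the total photon number of each pulse, which does not affect Bob's counting statistics. She applies this measurement to every photon and forwards the survivors without loss, adding the fiber's dispersion and background. The number of survivors is binomial, as in the real fiber, so all statistics are reproduced at every intensity.

Once Alice announces her basis, Eve learns $j$ whenever she forwarded a photon. She then knows Bob's input in every round. The conditional mutual information $I(A{:}B|E)$ is zero, and it bounds the key rate from above [16]. ∎

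The limit (2) is 4.7 dB, slightly below the 5 dB of the fiber used in [2]. This does not contradict the beam-splitter calculation there. It does show that the BB84 decoy formula cannot be applied to these states.

Adding finitely many test states can only move the limit.

**Proposition 2.** For any finite set of states (1), with arbitrary depths and phases, there is an $\eta_0>0$ such that a photon-counting receiver obtains no key for $\eta_F\le\eta_0$.

*Proof.* Put $z=e^{ix}$ and $\zeta_l=\beta_le^{i\phi_l}$, with the $\zeta_l$ distinct. The states are $\exp[(\zeta_lz-\zeta_l^*/z)/2]$. A linear relation between them on $|z|=1$ extends analytically to all $z\ne0$.

Let $z\to\infty$ along a ray on which the numbers $\mathrm{Re}(\zeta_lz)$ are distinct. One term of the relation then dominates all the others, which is impossible. The states are thus linearly independent, and they can be identified without error with a common probability $\eta_0>0$ [6]. Eve identifies each photon with probability $\eta_F\le\eta_0$ and resends those she identifies. The rest is as in Proposition 1. ∎

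### 2.3 Carrier-null test

We therefore use a continuous family of test states,

$$g_\theta=e^{2i\beta\sin(x+\theta)},\qquad \theta\ \text{uniform on }[0,2\pi). \tag{4}$$

Since $J_0(2\beta)=0$, these states have no carrier. The attack (3) moves light from the first sideband into the carrier, so it becomes visible. The modified protocol is as follows.

1. Alice sends a key pulse $\psi_{\phi_A}$, with $\phi_A$ uniform in $\Lambda$, or occasionally a test pulse $g_\theta$. She never reveals $\theta$. Both kinds of pulse use decoy intensities.
2. Bob demodulates with $\phi_B$ uniform in $\Lambda$, or occasionally leaves his modulator off.
3. After the last pulse they announce clicks, pulse types, intensities and bases. They disclose the outcomes obtained with Bob's modulator off, and a random sample of the same-basis rounds.
4. The remaining same-basis rounds with signal intensity and a click form the raw key. Bob corrects his bits to Alice's, and they verify the result and amplify privacy.

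The decoy method bounds five event frequencies, each taken per single-photon signal pulse with the stated settings.

| Symbol | Alice | Bob | Event | Bound |
|---|---|---|---|---|
| $Y$ | key | off | any click | upper |
| $C$ | key | off | Dc alone | lower |
| $S$ | key | off | Dsb alone | lower |
| $E$ | key | $\phi_B=\phi_A$ | Dsb fires | upper |
| $T$ | test | off | Dc fires | upper |

The protocol aborts unless preset values of these bounds are certified. We make two sets of assumptions.

**Source.** The optical phase is randomized. A signal pulse contains one photon with probability $\mu e^{-\mu}$, and the decoy bounds fail with a probability that vanishes for long keys. In Plug&Play operation this requires Alice to monitor the incoming light [17]. Her modulator multiplies every admitted photon by (1) or (4). Her settings are independent between rounds and do not leak in any other way. The mode of the photon entering the modulator is arbitrary and may be entangled with Eve.

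**Receiver.** Bob's settings are private and independent between rounds. The filter sends each photon independently to Dc or Dsb, and the operator $F$ of the Dc port satisfies

$$r\Pi_0\le F\le\Pi_0+\varrho(1-\Pi_0),\qquad \tau=1-r. \tag{5}$$

The detectors are memoryless threshold detectors of equal efficiency. Each has independent dark counts with probability at most $d$ per gate. Bob's losses are attributed to Eve, and he may receive any number of photons.

Set $\kappa=1.91$ and

$$b=\frac{\kappa T}{Lr},\qquad B=\frac1p\left(\sqrt{(1-p)b}+\sqrt{\frac{E}{1-\varrho}}\right)^2. \tag{6}$$

Let $\Phi(u,v)=u[1-H(v/u)]$ for $0\le v<u/2$, and $\Phi(u,v)=0$ otherwise.

**Theorem.** Under these assumptions the protocol achieves, against coherent attacks, the asymptotic key rate

$$K=\frac{\nu}{L}\Big[\mu e^{-\mu}R-f\,G\,H(Q)\Big], \tag{7}$$

$$R=\Phi(C-d-\varrho Y,\ b)+\Phi(S-d-\tau Y,\ B). \tag{8}$$

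Here $\nu$ is the repetition rate, $G$ and $Q$ are the gain and bit error rate of the signal key pulses, and $f$ is the error-correction efficiency.

Equation (8) is homogeneous of degree one in $(Y,C,S,E,T,d)$. At a fixed ratio of noise to signal, the key rate is therefore proportional to the transmittance.

### 2.4 Phase errors

The theorem rests on an inequality for a single round. Let $W$ be any linear map from continuous functions of $x$ to $\mathcal H\otimes\mathcal R$ that is bounded in the supremum norm. It takes Alice's modulation function to the joint state of one photon at Bob and everything else, $\mathcal R$.

Write $\Theta_\phi=|\psi_\phi\rangle\langle\psi_\phi|$ and

$$v_\phi=W\psi_\phi,\qquad z_\phi=\tfrac12\big(v_\phi-Pv_{\phi+\pi}\big).$$

With $\mathbb E$ denoting the average over $\phi\in\Lambda$, define

$$c=\mathbb E\|\Pi_0v_\phi\|^2,\qquad s=\mathbb E\|(1-\Pi_0)v_\phi\|^2,$$

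$$\varepsilon=\mathbb E\|(1-\Theta_\phi)v_\phi\|^2,\qquad t=\int_0^{2\pi}\|\Pi_0Wg_\theta\|^2\frac{d\theta}{2\pi},$$

$$k_c=\mathbb E\|\Pi_0z_\phi\|^2,\qquad k_s=\mathbb E\|(1-\Pi_0)z_\phi\|^2.$$

The last two are phase-error probabilities. If Alice keeps her bit as a qubit, the state is $(|0\rangle v_\phi+|1\rangle v_{\phi+\pi})/\sqrt2$. Its component with $X\otimes P=-1$ is $(|0\rangle z_\phi+|1\rangle z_{\phi+\pi})/\sqrt2$. Thus $k_c$ and $k_s$ are the probabilities that Alice's $X$ value disagrees with the parity, with the photon found in the carrier or in the sidebands respectively.

**Lemma.** For every such $W$,

$$k_c\le\frac{\kappa}{L}\,t,\qquad \sqrt{p\,k_s}\le\sqrt{(1-p)k_c}+\sqrt\varepsilon. \tag{9}$$

*Proof.* Let $q(\psi)=\|\Pi_0W\psi\|^2$. Integration over $\theta$ removes the cross terms between sidebands, so

$$t=\sum_mJ_m^2(2\beta)\,q(\chi_m).$$

Since $\Pi_0P=\Pi_0$, we have $k_c=\mathbb E\,q(o_\phi)$, where

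$$o_\phi=\tfrac12(\psi_\phi-\psi_{\phi+\pi})=\sum_{m\ \rm odd}J_m(\beta)e^{im\phi}\chi_m .$$

Put $\gamma_m=J_m(\beta)/J_m(2\beta)$. For any set $I$ of odd indices, the triangle and Cauchy–Schwarz inequalities give

$$q\Big(\sum_{m\in I}J_m(\beta)\chi_m\Big)\le\Big(\sum_{m\in I}\gamma_m^2\Big)\sum_{m\in I}J_m^2(2\beta)\,q(\chi_m). \tag{10}$$

Appendix B shows that $\sum_{m\ \rm odd}\gamma_m^2<\kappa$. For $L=1$, take $I$ to be all odd integers.

For $L=2$, let $o^+$ and $o^-$ be the parts of $o_0$ with $m\equiv1$ and $m\equiv-1\pmod4$. Then $o_0=o^++o^-$ and $o_{\pi/2}=i(o^+-o^-)$, so $k_c=q(o^+)+q(o^-)$. By the symmetry $m\to-m$, each class carries half of $\sum\gamma_m^2$. Adding (10) for the two classes proves the first inequality.

For the second, $P\Theta_{\phi+\pi}P=\Theta_\phi$ gives

$$(1-\Theta_\phi)z_\phi=\tfrac12\big[(1-\Theta_\phi)v_\phi-P(1-\Theta_{\phi+\pi})v_{\phi+\pi}\big].$$

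By convexity, $\mathbb E\|(1-\Theta_\phi)z_\phi\|^2\le\varepsilon$.

Now write $\psi_\phi=\sqrt p\,\chi_0+\sqrt{1-p}\,\sigma$, with $\sigma$ a unit vector in the sidebands. Decompose

$$z_\phi=\chi_0\otimes\xi_0+\sigma\otimes\xi_1+z',$$

where the $\mathcal H$ part of $z'$ is orthogonal to $\chi_0$ and $\sigma$. In the plane of $\chi_0$ and $\sigma$, the unit vector orthogonal to $\psi_\phi$ is $\sqrt{1-p}\,\chi_0-\sqrt p\,\sigma$. Hence

$$\|(1-\Theta_\phi)z_\phi\|^2=\|\sqrt p\,\xi_1-\sqrt{1-p}\,\xi_0\|^2+\|z'\|^2.$$

The triangle inequality gives

$$\sqrt p\,\|(1-\Pi_0)z_\phi\|\le\big(p\|\xi_1\|^2+\|z'\|^2\big)^{1/2}\le\sqrt{1-p}\,\|\Pi_0z_\phi\|+\|(1-\Theta_\phi)z_\phi\|.$$

Taking the root mean square over $\phi$ proves the claim. ∎

Neither inequality contains the norm of $W$, so Eve gains nothing by amplifying a weak sideband and hiding the failures in the loss. Appendix A derives the theorem from the lemma.

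The lemma does not use $J_0(2\beta)=0$, which serves only to make the honest error rates vanish. Also, if the density of $\theta$ is merely known to be at least $w/2\pi$, the theorem holds with $T/w$ in place of $T$, because $q\ge0$.

### 2.5 Chromatic dispersion and backscattering

Noise does not affect the validity of (7), only the values inserted into it. We compute these values with the channel parameters of [2].

Dispersion over a length $\ell$ multiplies $\chi_m$ by $e^{iDm^2}$, where $D=\mathrm{GVD}\cdot\Omega^2\ell/2$. The overlaps of the received mode with the correct and the opposite state are

$$A_\pm=\sum_m(\pm1)^mJ_m^2(\beta)e^{iDm^2}.$$

Rayleigh backscattering adds carrier photons, detected with probability

$$y=\eta\,\mu\,\beta_{\rm RS}\,\frac{1-\eta_F^2}{\eta_A^2\eta_F^2}.$$

Here $\eta_A$ is the single-pass transmittance of Alice's device and $\beta_{\rm RS}$ is the backscattering coefficient. A photon with carrier weight $u$ reaches Dc with probability $\mathcal F(u)=ru+\varrho(1-u)$. To first order in the detection probabilities,

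$$Y=\eta+y+2d,\qquad C=\eta\mathcal F(p)+ry+d,\qquad S=Y-C,$$

$$T=\eta\varrho+ry+d,\qquad E=\eta\big[1-\mathcal F(|A_+|^2)\big]+y\big[1-\mathcal F(p)\big]+d, \tag{11}$$

$$G=\mu\eta+y+2d,\qquad GQ=\frac{\mu\eta}{2}\big[1-\mathcal F(|A_+|^2)+\mathcal F(|A_-|^2)\big]+\frac y2+d.$$

Neither $T$ nor $C$ depends on $D$. The first term of (8), worth up to $p\approx0.45$ bit per detected photon, is therefore unaffected by dispersion. It also requires no microwave synchronization.

## 3. Key generation rate

All numbers below follow by substitution into the closed formulas. We assume exact decoy estimates, which are reached in the limit of many decoy intensities [4].

**Loss only.** With an ideal filter and no noise, $T=E=Q=0$, $C=p\eta$ and $S=(1-p)\eta$. Then $R=\eta$, the maximum of one bit per detected photon. At $\mu=1$,

$$K=\frac{\nu\eta}{Le}\qquad\text{for every }\eta>0. \tag{12}$$

This is the ideal decoy-state BB84 rate with sifting factor $1/L$.

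In [2], Eve's information from the beam-splitter attack is $H\big((1-e^{-\mu(1-\eta_F)})/2\big)$, where $\mu$ is the mean photon number leaving Alice. Using $H(u)\ge4u(1-u)$, the noiseless rate of [2] obeys

$$K_{\rm BS}\le\frac\nu2\,\mu\eta\,e^{-2\mu(1-\eta_F)}\le\frac{\nu\eta}{4e(1-\eta_F)}.$$

Consequently,

$$\frac{K}{K_{\rm BS}}\ge\frac4L\,(1-\eta_F). \tag{13}$$

At high loss the gain is at least two with the same sifting, and at least four with a single basis. This comparison favors the unmodified protocol, whose rate against general attacks is zero in that range.

**A 25 km link.** We take $L=2$, $\eta_F=-5$ dB, and the model parameters of [2]:

- Device transmittances of $-6$ dB and detector efficiency 0.1.
- $d=1.65\times10^{-7}$, $r=0.99$, $\varrho=-38$ dB, $\beta_{\rm RS}=-40$ dB and $f=1.25$.
- $\Omega=2\pi\cdot5$ GHz and $|\mathrm{GVD}|=2.0407\times10^{-23}$ s²/km.

Without dispersion compensation, $|D|=0.252$, $|A_+|^2=0.9440$ and $|A_-|^2=0.0068$. The intensities in the table are not optimized.

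| Dispersion | $\mu$ | $b/\eta$ | $B/\eta$ | $R/\eta$ | $Q$ | $K/\nu$ |
|---|---|---|---|---|---|---|
| compensated | 0.40 | 0.0056 | 0.065 | 0.665 | 1.21% | $5.2\times10^{-4}$ |
| uncompensated | 0.15 | 0.0022 | 0.191 | 0.462 | 4.28% | $4.4\times10^{-5}$ |

Both rates are positive on a link where Proposition 1 excludes any key without the test.

**Finitely many test phases.** By Proposition 2, discrete phases restore a loss limit, but it is remote. We show this for collective attacks only, where $\|W\psi\|\le\sup|\psi|$.

Let $\theta$ take twelve equally spaced values, and put

$$h_m=\sum_{n\equiv m\ (\mathrm{mod}\ 12)}J_n(2\beta)\chi_n .$$

Then $t=\sum_{m\bmod12}q(h_m)$. The proof of the lemma applies to

$$\tilde o_\phi=\sum_{m=\pm1,\pm3,\pm5}\gamma_me^{im\phi}h_m$$

and gives $\mathbb E\,q(\tilde o_\phi)\le\kappa t/L$.

The difference $o_\phi-\tilde o_\phi$ contains only odd sidebands with $|n|\ge7$. The coefficient of $\chi_n$ is at most $|J_n(\beta)|+|\gamma_mJ_n(2\beta)|$, where $m\equiv n\pmod{12}$. Summing with $|J_n(u)|\le(u/2)^{|n|}/|n|!$ gives

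$$\sup|o_\phi-\tilde o_\phi|<\delta=7.2\times10^{-5}.$$

Equation (8) therefore holds with $b=\big(\sqrt{\kappa T/(Lr)}+\delta\big)^2$. Without noise, $R=\eta[1-H(\delta^2/p\eta)]$, which still exceeds $0.9\,\eta$ at a total loss of 60 dB.

## 4. Conclusion and Discussion

Deep modulation in its four-phase form cannot tolerate 4.7 dB of channel loss against general attacks. One carrier-null test with a random microwave phase removes this limit and gives the rate (7) against coherent attacks. Both logical states are still detected, and the drive remains a single tone. No optics are needed beyond the two detectors and the decoy-state components already proposed in [2].

The result is theoretical and asymptotic, and its noise tolerance is lower than that of qubit BB84. For single photons with $L=2$, dark counts as the only noise and ideal error correction, the bound stays positive up to an error rate of about 3.8%, compared with 11%.

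Backscattering still grows relative to the signal as $\eta_F^{-2}$, and dispersion still raises the bit error rate. Long links therefore need dispersion compensation, together with backscatter suppression or one-way operation, to which the theorem applies unchanged.

## Appendix A: Security against coherent attacks

**Virtual protocol.** Consider $N$ rounds, with all random choices made in advance. In each undisclosed same-basis signal round, Alice replaces her bit by a qubit in the state $|+\rangle$ that controls the choice between $\phi$ and $\phi+\pi$. Measuring $Z$ reproduces the real protocol. Because the optical phase is random, she may also be given the photon number of each pulse.

In these rounds Bob announces only his basis and whether a click occurred. The click depends only on whether his input is empty and on the dark counts. He may therefore measure the photon number $n$ instead of demodulating. For $n\ge1$ he regards the symmetric $n$-photon space as a subspace of $\mathcal H\otimes\mathcal H^{\otimes(n-1)}$, and measures the commuting operators $\Pi_0$ and $P$ on the first photon.

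In disclosed rounds he performs the real measurement and also records the port taken by the first photon. None of these changes alters Eve's view.

We use Koashi's criterion [14]. Suppose that, given Bob's virtual outcomes and Alice's photon numbers, the $X$ outcomes of her $n_K$ key qubits lie in a set of at most $2^{m}$ strings, except with probability $\epsilon$. Then hashing her $Z$ outcomes to $n_K-m-j$ bits gives a key with secrecy parameter $O(\sqrt{\epsilon+2^{-j}})$. The cost of error correction is subtracted separately.

**Reduction to the lemma.** Purify all systems, let Eve finish her interaction with the pulses, and read out the rounds in order, with Alice measuring $X$. Fix a history of rounds $1,\dots,i-1$ that has nonzero probability.

Take the component of the global state that agrees with this history, has a single-photon signal pulse in round $i$, and has a nonempty input at Bob in that round. Alice's modulator acts once in round $i$, multiplying that photon by a function $\psi$. All other operations are linear and independent of $\psi$, including Eve's adaptive preparation of the incoming light.

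This component is therefore linear in $\psi$ and bounded in the supremum norm. Divide it by the square roots of the probability of the history and of the prior probability of a single-photon signal pulse. Call the result $W_i\psi$, with Bob's first photon in $\mathcal H$.

Given the history, the joint probability of particular settings, a single-photon signal pulse and an outcome $O$ of the first photon is $\lambda\langle W_i\psi|O|W_i\psi\rangle$. Here $\lambda$ is the prior probability of such a pulse with those settings. The map $W_i$ need not be a contraction, and the lemma does not require it to be one.

**Statistics.** By Azuma's inequality, the count of each event differs from the sum of its conditional probabilities by at most $N^{2/3}$, except with probability $2e^{-N^{1/3}/2}$. Only finitely many events are involved. Let bars denote averages over $i$ of the quantities of Sec. 2.4 evaluated for $W_i$. The following inequalities hold up to terms that vanish as $N\to\infty$.

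A nonempty input always causes a click, so $\bar c+\bar s\le Y$. If Dc fires alone, then either it had a dark count or the first photon went to Dc. The same holds for Dsb. By (5),

$$C\le d+\bar c+\varrho\bar s,\qquad S\le d+\bar s+\tau\bar c.$$

Conversely, a detector fires whenever the first photon goes to it. Demodulation with $\phi_B=\phi$ turns the projector $\Pi_0$ into $\Theta_\phi$, so

$$T\ge r\bar t,\qquad E\ge(1-\varrho)\bar\varepsilon.$$

The first inequality of (9) is linear, and the second survives averaging over $i$ by Minkowski's inequality. Hence

$$\bar c\ge C-d-\varrho Y,\qquad \bar s\ge S-d-\tau Y,\qquad \bar k_c\le b,\qquad \bar k_s\le B. \tag{14}$$

**Key length.** Let $N_1$ be the expected number of undisclosed same-basis single-photon signal rounds. By Azuma's inequality again, up to $o(N)$ terms:

- $n_c=N_1\bar c$ of these rounds have the first photon in the carrier, with at most $N_1b$ phase errors.
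- $n_s=N_1\bar s$ have it in the sidebands, with at most $N_1B$ phase errors.

The number of binary strings of length $n$ with at most $k$ ones is at most $2^{n-\Phi(n,k)}$. Allowing both $X$ values in every other raw-key round, we obtain

$$n_K-m\ge\Phi(n_c,N_1b)+\Phi(n_s,N_1B)-o(N).$$

The function $\Phi$ is continuous and homogeneous. It is nondecreasing in its first argument, since $\partial_u\Phi=1+\log_2(1-v/u)\ge0$ for $v<u/2$. With (14) this gives $n_K-m\ge N_1R-o(N)$.

Now let $N\to\infty$, and then let the test, decoy and sampling probabilities tend to zero. Then $N_1/N\to\mu e^{-\mu}/L$, and error correction costs $fGH(Q)/L$ bits per pulse. This proves (7). ∎

## Appendix B: The constant $\kappa$

Tabulated Bessel functions at $2\beta=2.404826$ give the following values.

| $m$ | $J_m(\beta)$ | $J_m(2\beta)$ | upper bound on $\gamma_m^2$ |
|---|---|---|---|
| 1 | 0.49891 | 0.51915 | 0.9236 |
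| 3 | 0.03306 | 0.19900 | 0.0277 |
| 5 | 0.000616 | 0.01639 | 0.0015 |

For $m\ge7$ the power series of $J_m$ alternate with decreasing terms. Therefore

$$0<J_m(\beta)\le\frac{(\beta/2)^m}{m!},\qquad J_m(2\beta)\ge\frac{\beta^m}{m!}\Big(1-\frac{\beta^2}{m+1}\Big)>0.819\,\frac{\beta^m}{m!}.$$

It follows that $\gamma_m^2<1.5\cdot4^{-m}$, and the odd terms with $m\ge7$ sum to less than $10^{-4}$. Since $\gamma_{-m}=\gamma_m$,

$$\sum_{m\ \rm odd}\gamma_m^2<2\,(0.9236+0.0277+0.0015+0.0001)<1.91 .$$
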